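\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BN}{{\mathbb N}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\iy}{\infty}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[The rational Leech problem on the polydisc]
{The rational Leech problem on the polydisc: undecidability and absence of rational solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the unit disc, a Leech problem $GX=K$, $\|X\|_\iy\le 1$, with rational data can be settled by a finite computation, and if it is solvable it has a rational solution whose degree is bounded by that of the data. Both facts are shown to fail on the polydisc. In four variables no algorithm decides whether a single equation with polynomial data has a strictly contractive solution, in the supremum norm or in the Agler norm, and the degree needed for such a solution has no computable bound. In five variables solvability itself is undecidable, and there is a solvable problem without a computable solution. In two variables an explicit solvable problem without a rational solution is given.
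\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$, and let $G$ and $K$ be bounded analytic matrix functions on the polydisc $\BD^d$ with the same number of rows. The \emph{Leech problem} for $G$ and $K$ asks for an analytic matrix function $X$ such that
\begin{equation}\label{leech}
G(z)X(z)=K(z)\quad (z\in\BD^d),\qquad \|X\|_\iy=\sup_{z\in\BD^d}\|X(z)\|\le 1 .
\end{equation}
Such an $X$ is a \emph{solution}, and it is a \emph{strict solution} if $\|X\|_\iy<1$. We call the problem \emph{suboptimal} if it has a strict solution and $G$ has a bounded analytic right inverse. For $d=1$, Leech's theorem \cite{Leech} says that a solution exists precisely when $T_GT_G^*-T_KT_K^*\ge0$, where $T_G$ and $T_K$ are the Toeplitz operators of the data. Suboptimality then amounts to strict positivity of this operator.

For rational data in one variable the theory is finite dimensional. Every solvable problem has a rational solution \cite{Trent,tH,FtHK0}, and one can be found whose McMillan degree does not exceed that of $\begin{bmatrix}G&K\end{bmatrix}$, see \cite{FtHK0}. Frazho, ter Horst and Kaashoek \cite{FtHK1} characterized suboptimality by an algebraic Riccati equation and one matrix inequality. They also gave a state space formula for the maximum entropy solution, which is strict and obeys the same degree bound, and in \cite{FtHK2} they parametrized all solutions. In particular, solvability and suboptimality are decidable for $d=1$.

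How much of this survives for $d\ge2$, where problems like \eqref{leech} arise in the $H^\iy$ control of multidimensional systems \cite{BtH}? Leech's theorem does survive. Ball and Trent \cite{BT} extended it to the bidisc, and to every polydisc if the supremum norm is replaced by the \emph{Agler norm}
\[
\|X\|_\sA=\sup\{\|X(T_1,\dots,T_d)\| : T_1,\dots,T_d \text{ commuting strict contractions}\}.
\]
Criteria for the supremum norm appear in \cite{Amar,TW}. All these criteria are infinite dimensional. One may hope that for rational data they reduce to a finite test and produce rational solutions, as happens for interpolation at finitely many points of the bidisc \cite{AM}. In this paper we prove that there is no such reduction in general, by Riccati equations, by linear matrix inequalities, or by any other algorithm.

Throughout, $\BF=\BQ(\ii)$. The first theorem concerns the suboptimal case.

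\begin{thm}\label{thm1}
There are an integer $p$, a nonrecursive set $H\subset\BN$, and an algorithm which assigns to each $n\in\BN$ polynomials $k,g_1,\dots,g_p$ in four variables over $\BF$, such that for
\[
g=\begin{bmatrix}g_1&\cdots&g_p\end{bmatrix},\qquad G=\begin{bmatrix}1&g\end{bmatrix},\qquad K=k
\]
the following statements are equivalent.
\begin{itemize}
\item[\textup{(i)}] The equation $GX=K$ has a polynomial solution with $\|X\|_\sA<1$.
\item[\textup{(ii)}] The Leech problem for $G$ and $K$ on $\BD^4$ is suboptimal.
\item[\textup{(iii)}] $\|k-gY\|_\iy<1$ for some bounded analytic column $Y$ on $\BD^4$.
\item[\textup{(iv)}] $n\in H$.
\end{itemize}
Hence for $d\ge4$ suboptimality is undecidable, both for the supremum norm and for the Agler norm. Moreover, no computable function of the data bounds the least degree of a rational strict solution of a suboptimal problem.
\end{thm}

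Item (iii) is a scalar model matching problem. It asks whether the distance from a polynomial to an ideal of $H^\iy(\BD^4)$ with polynomial generators is less than one. The second theorem concerns solvability.

\begin{thm}\label{thm2}
Let $d\ge5$, and consider matrix polynomials $G$ and $K$ in $d$ variables over $\BF$, with $K$ a column.
\begin{itemize}
\item[\textup{(i)}] No algorithm decides whether the Leech problem for $G$ and $K$ is solvable.
\item[\textup{(ii)}] There is a pair $G,K$ for which the Leech problem is solvable, but no solution has computable Taylor coefficients.
\end{itemize}
\end{thm}

Rationality and the degree bound are lost already in two variables, even when $G$ has a constant right inverse.

\begin{thm}\label{thm3}
On $\BD^2$ let
\[
G=\begin{bmatrix}3(1-z_1)^2&3(1-z_2)^2&1\end{bmatrix},\qquad
K=\begin{bmatrix}(1-z_1)(1-z_2)&1\end{bmatrix}.
\]
The Leech problem for $G$ and $K$ is solvable, but it has no rational solution. For $0<t<1$ the problem for $G$ and $tK$ is suboptimal and has a polynomial solution, but the least degree of a rational solution tends to infinity as $t\uparrow1$.
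\end{thm}

\begin{remark}
Theorem \ref{thm1} is about the exact threshold. For data of the form considered there, the least norm of a solution of $GX=K$ can be computed to any prescribed accuracy; see Remark \ref{remapprox}. We do not know whether suboptimality is decidable for $d=2,3$, or whether solvability is decidable for $d=2,3,4$.
\end{remark}

Hardness results in linear control usually concern nonconvex problems with finitely many unknowns, which are decidable. The recent proofs that static output feedback stabilization is NP-hard \cite{ACNT,Lof} are of this kind. The Leech problem is convex, and its data commute, in contrast with the undecidable positivity problem for tensor products of free algebras in \cite{MSZ}.

Our proofs use several known ideas. They rest on Minsky's counter machines \cite{Minsky}. Undecidability for linear equations in power series occurs in the work of Denef and Lipshitz \cite{DL}, and the use of inseparable sets to exclude computable solutions follows Hanf and Myers \cite{Hanf}. The limiting argument in Section \ref{sec5} is the one behind the existence of nontangential limits of bounded rational functions \cite{Knese}, and functions of the ratio $(1-z_1)/(1-z_2)$ appear in the boundary theory of \cite{AMY}. The main new point is that a single norm constraint can simulate the zero tests of a counter machine. Finitely many linear inequalities on the two-torus can force an unknown analytic function to be independent of one variable, and two or three extra variables suffice to merge these inequalities into one.

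There are four further sections. In Section \ref{sec2} counter machines are translated into linear inequalities on the two-torus. Sections \ref{sec3} and \ref{sec4} convert these inequalities into Leech problems and prove Theorems \ref{thm1} and \ref{thm2}. Section \ref{sec5}, which is independent of the others, contains the proof of Theorem \ref{thm3}.

\medskip
\noindent\textbf{Some terminology and notation.}
We write $\BN=\{0,1,\dots\}$, and $\ee_1,\ee_2$ for the unit vectors in $\BN^2$. For $\alpha\in\BN^2$ we put $|\alpha|=\alpha_1+\alpha_2$, and $\hat f(\alpha)$ is the corresponding Taylor or Fourier coefficient of $f$. Columns carry the Euclidean norm $|\cdot|$, and integrals over tori are normalized. The \emph{degree} of a rational matrix function is the least $N$ such that it equals $P/q$ with a matrix polynomial $P$ and a scalar polynomial $q$ of total degree at most $N$. Taylor coefficients are \emph{computable} if an algorithm, given a multi-index and a rational $\varepsilon>0$, returns that coefficient within $\varepsilon$.

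We use two classical results. By Tarski's theorem \cite{Tarski}, first order statements about the real field are decidable. By And\^o's theorem \cite{Ando}, $\|F(T_1,T_2)\|\le\max_{\BT^2}\|F\|$ for every matrix polynomial $F$ and all commuting contractions $T_1,T_2$. It suffices to prove Theorems \ref{thm1} and \ref{thm2} for $d=4$ and $d=5$, since superfluous variables in a solution can be set equal to zero.

\section{Counter machines and linear inequalities on the torus}\label{sec2}

A \emph{machine} consists of a finite set $S$ of states, containing two halting states $h_0$ and $h_1$, together with one instruction for every other state. It acts on configurations $(s,\alpha)\in S\times\BN^2$. The instruction at $s$ refers to a counter $i\in\{1,2\}$ and has one of two forms:
\begin{align*}
\text{(I)}\quad &(s,\alpha)\to(s',\alpha+\ee_i);\\
\text{(D)}\quad &(s,\alpha)\to(s',\alpha-\ee_i)\ \text{ if }\alpha_i>0,\qquad (s,\alpha)\to(s'',\alpha)\ \text{ if }\alpha_i=0 .
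\end{align*}
We write $i'=3-i$ for the other index.

\begin{thm}[Kleene, Minsky]\label{minsky}
There are a machine $\sM_0$ and a non-halting state $s_0$ such that the sets
\[
H_\nu=\{n\in\BN:\ \sM_0\text{ started at }(s_0,n\ee_1)\text{ reaches }h_\nu\},\qquad \nu=0,1,
\]
are recursively inseparable: no recursive set contains $H_1$ and misses $H_0$.
\end{thm}

Indeed, there is a partial recursive function with values in $\{0,1\}$ whose two level sets are recursively inseparable \cite[Section 7.7]{Rogers}, and a machine can compute it when the input $m$ is coded as $2^m$ \cite[Chapter 14]{Minsky}. It follows that $H_1$ is not recursive. Neither is $H=H_0\cup H_1$, because for $n\in H$ one can run the machine to see whether $n\in H_1$.

A row $\ell$ of trigonometric polynomials on $\BT^2$ will be called \emph{admissible} if the entries of $z_1z_2\ell$ are polynomials over $\BF$.

\begin{prop}\label{propstrict}
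There are integers $p,J$ and an algorithm which assigns to each $n\in\BN$ admissible rows $\ell_1,\dots,\ell_J$ of length $p$ with the following property. We have $n\in H$ if and only if some column $Y$ of polynomials in $z_1,z_2$ satisfies
\begin{equation}\label{strict}
\re\big(\ell_j(\zeta)Y(\zeta)\big)>0\qquad(\zeta\in\BT^2,\ 1\le j\le J).
\end{equation}
\end{prop}

\begin{proof}[\bf Proof]
We describe $\sM_0$ by \emph{transitions} $e=(s_e,\kappa_e,s_e',\kappa_e',B_e)$. An instruction (I) gives the transition $(s,0,s',\ee_i,\BN^2)$. An instruction (D) gives the transition $(s,\ee_i,s',0,\BN^2)$ and the \emph{zero test} $(s,0,s'',0,\{\beta:\beta_i=0\})$ for counter $i$. The steps of $\sM_0$ are then exactly the moves
\begin{equation}\label{move}
(s_e,\beta+\kappa_e)\to(s_e',\beta+\kappa_e'),\qquad \beta\in B_e .
\end{equation}
Let $N$ be one plus the number of states plus the number of transitions, and put $\delta=1/(16N)$.

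\smallskip
\noindent\emph{The inequalities.}
The entries of $Y$ are a function $y_0$, a function $y_e$ for each transition, and four functions $u_e^\pm,v_e^\pm$ for each zero test. Put $x=2z$, and for each non-halting state $s$ put
\[
E_s=\sum_{e:\,s_e=s}x^{\kappa_e}y_e-\sum_{e:\,s_e'=s}x^{\kappa_e'}y_e-\delta_{s,s_0}\,x_1^n\,y_0 ,
\]
where $\delta_{s,s_0}$ is the Kronecker symbol. Write $[c]=\max(|\re c|,|\im c|)$. On $\BT^2$ we require
\begin{equation}\label{in1}
|\im y_0|<\delta\re y_0,\qquad [E_s]<\delta\re y_0 ,
\end{equation}
and, for each zero test $e$ for counter $i$ and both signs,
\begin{equation}\label{in2}
\big[y_e-\overline{v_e^\pm}\big]<\re u_e^\pm,\qquad (1\pm2\re\zeta_{i'})\re u_e^\pm<\delta\re y_0 .
\end{equation}
Note that $\im f=\re(-\ii f)$, that $\re(y-\bar v)=\re(y-v)$, and that $\im(y-\bar v)=\im(y+v)$. So \eqref{in1} and \eqref{in2} form a system of the type \eqref{strict} with admissible rows, and its size does not depend on $n$.

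\smallskip
\noindent\emph{The case $n\in H$.}
The run from $(s_0,n\ee_1)$ is finite. Let $y_0=1$, and let $y_e$ be the sum of $x^\beta$ over the moves \eqref{move} in the run that use $e$. Every configuration in the run except the first is entered once, and every one except the last is left once. The last has a halting state. Hence all $E_s$ vanish, and \eqref{in1} holds.

Let $e$ be a zero test for counter $i$, and fix a sign. Then $y_e$ is a polynomial in $z_{i'}$ alone. The set $\Gamma=\{\zeta\in\BT:1\pm2\re\zeta\ge0\}$ is a proper closed arc. By Runge's theorem there is a polynomial $v$ in $z_{i'}$ with $|y_e-\bar v|<\delta/12$ on $\Gamma$. Real parts of polynomials are dense in the real continuous functions on $\BT$, so there is a polynomial $u$ in $z_{i'}$ with
\[
|y_e-\bar v|<\re u<|y_e-\bar v|+\delta/6\quad\text{on }\BT .
\]
The product $(1\pm2\re\zeta_{i'})\re u$ is less than $3\delta/4$ on $\Gamma$ and is negative off $\Gamma$. Thus \eqref{in2} holds with $u_e^\pm=u$ and $v_e^\pm=v$.

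\smallskip
\noindent\emph{The case $n\notin H$.}
Suppose that \eqref{in1} and \eqref{in2} hold. Then $\re y_0>0$ on $\BT^2$, so $c=\re y_0(0)=\int\re y_0$ is positive. For $\beta\ne0$ the coefficient $\hat y_0(\beta)$ is $2\ii$ times the corresponding coefficient of $\im y_0$. Hence \eqref{in1} gives
\begin{equation}\label{est1}
|\hat y_0(\beta)|\le2\delta c\quad(\beta\ne0),\qquad |\hat E_s(\alpha)|\le2\delta c\quad(\alpha\in\BN^2).
\end{equation}
Let $e$ be a zero test for counter $i$. On $\Omega^\pm=\{\zeta\in\BT^2:\pm\re\zeta_{i'}>0\}$ we have $1\pm2\re\zeta_{i'}\ge1$, so \eqref{in2} yields $|y_e-\overline{v_e^\pm}|\le2\delta\re y_0$ there. If $\beta_i>0$, the integral of $\overline{v_e^\pm}\,\bar\zeta^\beta$ with respect to $\zeta_i$ vanishes for each fixed $\zeta_{i'}$. Therefore
\begin{equation}\label{est2}
|\hat y_e(\beta)|=\Big|\sum_\pm\int_{\Omega^\pm}\big(y_e-\overline{v_e^\pm}\big)\bar\zeta^\beta\Big|\le2\delta c\qquad(\beta\notin B_e).
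\end{equation}

Put $\chi(s,\alpha)=1$ if the run from $(s,\alpha)$ is infinite, and $\chi(s,\alpha)=0$ otherwise. This function takes equal values on the two sides of \eqref{move}, it vanishes when $s$ is a halting state, and $\chi(s_0,n\ee_1)=1$. Since $x^\kappa=2^{|\kappa|}z^\kappa$, we obtain
\begin{align*}
\sum_{s\ne h_0,h_1}\sum_\alpha\frac{\chi(s,\alpha)\hat E_s(\alpha)}{2^{|\alpha|}}
={}&\sum_e\sum_{\beta\notin B_e}\big(\chi(s_e,\beta+\kappa_e)-\chi(s_e',\beta+\kappa_e')\big)\frac{\hat y_e(\beta)}{2^{|\beta|}}\\
&-y_0(0)-\sum_{\beta\ne0}\chi(s_0,\beta+n\ee_1)\frac{\hat y_0(\beta)}{2^{|\beta|}} .
\end{align*}
Now $\sum_\beta2^{-|\beta|}=4$. So \eqref{est1} and \eqref{est2} give $c\le|y_0(0)|\le8N\delta c=c/2$, a contradiction.
\end{proof}

In Proposition \ref{propstrict} the unknown functions record one finite run. In the next proposition they record the outcomes of all runs, and the zero tests are imposed exactly.

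\begin{prop}\label{propexact}
From a machine $\sM$ one can compute a rational $\varepsilon>0$, admissible rows $\ell_1,\dots,\ell_J$, and a matrix $P$ and a column $f$ of polynomials in $z_1,z_2$ over $\BF$, such that the system
\begin{equation}\label{exact}
PY=f\ \text{ on }\BD^2,\qquad \re(\ell_jY)\ge0\ \text{ a.e. on }\BT^2\quad(1\le j\le J)
\end{equation}
has the following properties. The unknown column $Y$ has one distinguished entry $y_s$ for each state $s$.
\begin{itemize}
\item[\textup{(a)}] If a bounded analytic $Y$ satisfies \eqref{exact}, and the run from $(s,\alpha)$ reaches $h_\nu$, then $\hat y_s(\alpha)=\nu\,\varepsilon\,2^{-|\alpha|}$.
\item[\textup{(b)}] Some analytic $Y$, continuous on the closed bidisc, satisfies \eqref{exact} with $|Y|\le1/6$ and $|\ell_jY|\le1/6$ on $\BT^2$, and has $\hat y_s(\alpha)=0$ whenever the run from $(s,\alpha)$ does not reach $h_1$.
\end{itemize}
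\end{prop}

\begin{proof}[\bf Proof]
This time put $x=z/2$. The entries of $Y$ are $y_s$, $A^\pm_{s,i}$, $R_{s,i}$ and $u_i^\pm$, for $s\in S$ and $i=1,2$. Write $A_{s,i}=A_{s,i}^++A_{s,i}^-$. The equations $PY=f$ are
\begin{align}
&y_s=A_{s,i}+x_iR_{s,i} &&\text{for all $s$ and $i$},\label{eq1}\\
&y_s=R_{s',i} &&\text{for each instruction (I)},\label{eq2}\\
&R_{s,i}=y_{s'},\quad A_{s,i}=A_{s'',i} &&\text{for each instruction (D)},\label{eq3}\\
&y_{h_0}=0,\quad (1-x_1)(1-x_2)\,y_{h_1}=\varepsilon. &&\label{eq4}
\end{align}
The inequalities are
\begin{equation}\label{in3}
|\re A^\pm_{s,i}|\le\re u_i^\pm,\qquad (1\mp2\re\zeta_{i'})\re u_i^\pm\ge0 .
\end{equation}

(a) By \eqref{in3}, $\re A_{s,i}^\pm=0$ a.e. on the set where $\pm\re\zeta_{i'}>1/2$. Expand $A_{s,i}^\pm=\sum_m a_m(z_{i'})z_i^m$, where $a_m\in H^\iy(\BD)$. For $m\ge1$ the boundary value $a_m(\zeta_{i'})$ is twice the $m$-th Fourier coefficient of $\re A^\pm_{s,i}$ in the variable $\zeta_i$. So $a_m$ vanishes a.e. on an arc, and hence identically. Thus $A_{s,i}$ is independent of $z_i$.

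Write $y_s=\sum_\alpha c(s,\alpha)x^\alpha$. Now \eqref{eq1} forces
\begin{equation}\label{AR}
A_{s,i}=\sum_{\alpha_i=0}c(s,\alpha)x^\alpha,\qquad R_{s,i}=\sum_\alpha c(s,\alpha+\ee_i)x^\alpha .
\end{equation}
Given \eqref{AR}, equations \eqref{eq2} and \eqref{eq3} say precisely that $c$ does not change in a step of $\sM$. Equation \eqref{eq4} says that $c(h_\nu,\alpha)=\nu\varepsilon$. This proves (a).

(b) Let $c(s,\alpha)=\varepsilon$ if the run from $(s,\alpha)$ reaches $h_1$, and let $c(s,\alpha)=0$ otherwise. Define $y_s=\sum c(s,\alpha)x^\alpha$, and define $A_{s,i}$ and $R_{s,i}$ by \eqref{AR}. Then \eqref{eq1}--\eqref{eq4} hold. Write $\|\cdot\|_W$ for the sum of the moduli of the Fourier coefficients. We have $\|y_s\|_W\le4\varepsilon$, $\|R_{s,i}\|_W\le4\varepsilon$ and $\|A_{s,i}\|_W\le2\varepsilon$.

Fix once and for all smooth functions $\psi^\pm\ge0$ on $\BT$ with $\psi^++\psi^-=1$ and $\psi^\pm=0$ on the arc $\pm\re\zeta\ge1/2$. Let $A^\pm_{s,i}$ and $u_i^\pm$ be the analytic functions of $z_{i'}$ that are real at the origin and satisfy
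\[
\re A_{s,i}^\pm=\psi^\pm\re A_{s,i},\qquad \re u_i^\pm=2\varepsilon\psi^\pm\qquad\text{on }\BT .
\]
Their $W$-norms are at most $2\varepsilon\|\psi^\pm\|_W$. Since $A_{s,i}(0)$ is real, $A_{s,i}^++A_{s,i}^-=A_{s,i}$. Clearly \eqref{in3} holds. All entries of $Y$ are bounded by $C\varepsilon$, where $C$ is an integer independent of $\sM$, and $|\ell_jY|\le3C\varepsilon$. It remains to take $\varepsilon=1/(18Cp)$, where $p$ is the length of $Y$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

The $J$ inequalities will be placed at $J$ different points of an auxiliary circle. For this we need the following partition.

\begin{lem}\label{peak}
Given $J$, one can compute distinct points $\omega_1,\dots,\omega_J\in\BT\cap\BF$ and real valued trigonometric polynomials $\Phi_1,\dots,\Phi_J$ on $\BT$, with coefficients in $\BF$, such that
\[
\Phi_j(\omega_l)=\delta_{jl},\qquad \Sigma:=\sum_{j=1}^J\Phi_j^2\le1,\qquad \Sigma\not\equiv1 .
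\]
\end{lem}

\begin{proof}[\bf Proof]
Take $\omega_j=(j+\ii)/(j-\ii)$, and put
\[
v_j(\zeta)=|\zeta-\omega_j|^2,\qquad L_j=\prod_{l\ne j}\frac{v_l}{v_l(\omega_j)},\qquad \Phi_j=L_j(2-L_j)(1-v_j/4)^N ,
\]
with $N\ge1$. Then $\Phi_j(\omega_l)=\delta_{jl}$. Choose small disjoint closed arcs $\Gamma_j$, centred at $\omega_j$, on which $0\le L_j\le2$. On $\Gamma_j$ we have $\Phi_j^2\le1-v_j/4$. If $l\neq j$, then $L_l$ contains the factor $v_j$, and $v_l$ is bounded away from zero on $\Gamma_j$. Hence $\Phi_l^2\le C\rho^Nv_j$ on $\Gamma_j$, with $C$ and $\rho<1$ independent of $N$. So $\Sigma\le1$ on these arcs for large $N$. Off the arcs $\Sigma$ tends to zero uniformly as $N\to\iy$. Thus all large $N$ work, and by Tarski's theorem a suitable one can be found by trial.
\end{proof}

Let $D$ be a bound for the degrees of the $\Phi_j$, and put
\begin{equation}\label{phi}
\varphi_j(w_1,w_2)=(w_1w_2)^D\,\Phi_j(w_1/w_2).
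\end{equation}
These are homogeneous polynomials of degree $2D$, and $\sum|\varphi_j|^2\le1$ on $\BT^2$.

We shall also use the following fact. Let $F(z,w)$ be analytic and bounded by $r$ on a polydisc. Its part that is homogeneous of degree $m$ in $w$ is the mean of $\bar\lambda^mF(z,\lambda w)$ over $\lambda\in\BT$. So this part is bounded by $r$ as well. It is a polynomial in $w$, and therefore the bound persists for $w$ in the closed polydisc.

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Let $H$ be as in Section \ref{sec2}, and let $\ell_1,\dots,\ell_J$ be the rows that Proposition \ref{propstrict} assigns to $n$. In the variables $(z_1,z_2,w_1,w_2)$ define
\[
k=z_1z_2\sum_{j=1}^J\varphi_j(w)^2,\qquad g=\sum_{j=1}^J\varphi_j(w)^2\,z_1z_2\,\ell_j(z).
\]
Since $\|X\|_\iy\le\|X\|_\sA$ and $G$ has a constant right inverse, (i) implies (ii). If $X$ is a strict solution with first entry $X_0$ and remaining entries $Y$, then $X_0=k-gY$. So (ii) implies (iii).

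\smallskip
\noindent\emph{From \textup{(iii)} to \textup{(iv)}.}
Suppose $\|k-gY\|_\iy=r<1$. Both $k$ and $g$ are homogeneous of degree $4D$ in $w$. So the part of $k-gY$ of that degree in $w$ is $k-gY(z,0)$. Evaluating it at $w=(\omega_j,1)$ gives
\[
|z_1z_2-(z_1z_2\ell_j)(z)\,Y(z,0)|\le r\qquad(z\in\BD^2).
\]
Take $z=\rho\zeta$ with $\zeta\in\BT^2$. As $Y$ is bounded and $z_1z_2\ell_j$ is a polynomial, for $\rho$ close to $1$ we get $|1-\ell_j(\zeta)Y(\rho\zeta,0)|\le(1+r)/2$ on $\BT^2$ for all $j$. Hence a Taylor polynomial of $Y(\rho z,0)$ of high order satisfies \eqref{strict}, and $n\in H$.

\smallskip
\noindent\emph{From \textup{(iv)} to \textup{(i)}.}
Let the polynomial column $Y(z)$ satisfy \eqref{strict}. By compactness there is a $c>0$ such that $|1-t\ell_jY|\le1-ct$ on $\BT^2$ for all $j$ and all small $t>0$. Put
\[
f_j=z_1z_2(1-t\ell_jY),\qquad X_0=\sum_j\varphi_jf_j\varphi_j,\qquad X=\begin{bmatrix}X_0\\ tY\end{bmatrix}.
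\]
Then $X$ is a polynomial and $GX=K$. Let $Z_1,Z_2,W_1,W_2$ be commuting contractions. The operator $X_0(Z,W)$ is the product of the row with entries $\varphi_j(W)$, the diagonal matrix with entries $f_j(Z)$, and the column with entries $\varphi_j(W)$. Each factor involves only two of the four contractions. By And\^o's theorem their norms are at most $1$, $1-ct$ and $1$, and also $\|Y(Z)\|\le\|Y\|_\iy$. Therefore
\[
\|X\|_\sA^2\le(1-ct)^2+t^2\|Y\|_\iy^2,
\]
which is less than one for small $t$.

\smallskip
\noindent\emph{The final statements.}
The existence of an analytic solution with Agler norm less than one is implied by (i) and implies (ii). Since $H$ is not recursive, both versions of suboptimality are undecidable.

Suppose that a computable function $N$ of the data bounded the least degree of a rational strict solution of a suboptimal problem. A bounded quotient of polynomials extends analytically to the whole polydisc. So $n\in H$ would hold precisely when there exist $r<1$ and polynomials $P$ and $q\ne0$ of degree at most $N$, with $GP=qK$ and $|P|\le r|q|$ on $\BD^4$. By Tarski's theorem this is decidable, a contradiction.
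\end{proof}

\begin{remark}\label{remapprox}
Let $G=\begin{bmatrix}1&g\end{bmatrix}$ and $K=k$ be any polynomial data over $\BF$, and let $\gamma$ be the least value of $\|X\|_\iy$ subject to $GX=K$. By dilation and truncation, $\gamma$ is the infimum of the norms of the solutions with entries $k-gY$ and $Y$, where $Y$ is a polynomial over $\BF$. This gives arbitrarily good upper bounds.

For lower bounds, let $\gamma_N$ be the infimum of $\|\sigma_NX\|_\iy$ over the polynomials $X$ of degree less than $N$ in each variable for which $GX-K$ has no Taylor coefficient in $[0,N)^d$. Here $\sigma_N$ is the Fej\'er mean with multiplier $\prod_j(1-\alpha_j/N)$. Each $\gamma_N$ is computable by Tarski's theorem, and $\gamma_N\le\gamma$. Montel's theorem, applied to the Fej\'er means of near minimizers, shows that $\gamma_N\to\gamma$. Thus $\gamma$ is computable, although the inequality $\gamma<1$ is undecidable.
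\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

The construction of Section \ref{sec3} cannot impose the inequalities in \eqref{exact} exactly, because $|1-c|\le1$ is stronger than $\re c\ge0$. A fifth variable provides a small parameter that removes the quadratic term.

\begin{prop}\label{propred}
From a system \eqref{exact} one can compute matrix polynomials $G$ and $K$ over $\BF$ in the variables $(z_1,z_2,w_1,w_2,w_3)$ with the following properties. The unknown in the Leech problem is a column $X$ with blocks $X_0,U,V$.
\begin{itemize}
\item[\textup{(a)}] If $X$ is a solution, then the coefficient $Y(z)$ of $w_3^2$ in the expansion of $U$ in powers of $w$ is bounded and satisfies \eqref{exact}.
\item[\textup{(b)}] If \eqref{exact} has an analytic solution $Y$, continuous on the closed bidisc, with $|Y|\le1/6$ and $|\ell_jY|\le1/6$ on $\BT^2$, then the Leech problem is solvable.
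\end{itemize}
\end{prop}

\begin{proof}[\bf Proof]
With $\varphi_j$ as in \eqref{phi}, put
\begin{align*}
a&=(w_2-w_3)^2, & b&=(w_1w_2)^{2D}-\sum_j\varphi_j^2,\\
k&=z_1z_2\Big((w_2w_3)^2-\frac{a^2}{16}\Big)\sum_j\varphi_j^2, & g&=-w_2w_3\,a\sum_j\varphi_j^2\,z_1z_2\,\ell_j .
\end{align*}
These are homogeneous in $w$, of degrees $2$, $4D$, $4D+4$ and $4D+4$ respectively. The polynomial $b$ is nonzero because $\Sigma\not\equiv1$. It does not involve $w_3$, so $a$ and $b$ are coprime.

On $\BT^5$ write $\sigma=|w_2-w_3|^2=-a/(w_2w_3)\in[0,4]$, and evaluate $\Phi_j$ and $\Sigma$ at $w_1/w_2$. Then $|a|=\sigma$ and $|b|=1-\Sigma$, and for every column $Y$
\begin{equation}\label{modulus}
|k-gY|=\Big|\sum_j\Phi_j^2\Big(1-\frac{\sigma^2}{16}-\sigma\,\ell_jY\Big)\Big| .
\end{equation}
Let $GX=K$ be the system
\begin{equation}\label{system}
bU-aV=0,\qquad bX_0+gV=bk,\qquad PV=bf ,
\end{equation}
where $X_0$ is scalar and $U,V$ have the same length as $Y$.

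(a) Let $\tilde X_0,\tilde U,\tilde V$ be the parts of $X_0,U,V$ that are homogeneous in $w$ of degrees $4D+4$, $2$ and $4D$. They again satisfy \eqref{system}, and each is bounded by one. For fixed $z$ they are polynomials in $w$. Since $a$ and $b$ are coprime, $a$ divides $\tilde U$, and the quotient has degree zero in $w$. Thus $\tilde U=aY$, where $Y(z)$ is the coefficient of $w_3^2$, which is bounded. From \eqref{system} we now get
\[
\tilde V=bY,\qquad PY=f,\qquad \tilde X_0=k-gY .
\]
Take $w=(\omega_j,1,w_3)$ with $w_3\in\BT$, and pass to radial limits in $z$. By \eqref{modulus}, for each $\sigma\in(0,4]$ we have $|1-\sigma^2/16-\sigma\ell_jY|\le1$ a.e. on $\BT^2$. Hence $\re(\ell_jY)\ge-\sigma/16$ a.e. Letting $\sigma\to0$ proves (a).

(b) Put $X_0=k-gY$, $U=aY$ and $V=bY$. Then \eqref{system} holds, and it suffices to estimate $X$ on $\BT^5$. Let $\eta=1/36$. Since $\re(\ell_jY)\ge0$ and $0\le1-\sigma^2/16\le1$,
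\[
\Big|1-\frac{\sigma^2}{16}-\sigma\ell_jY\Big|^2\le1-\frac{\sigma^2}{16}+\eta\sigma^2 .
\]
Using \eqref{modulus} and $\Sigma^2\le\Sigma$, we obtain
\begin{align*}
|X_0|^2&\le\Sigma\,(1-\sigma^2/16+\eta\sigma^2),\\
|U|^2&\le\eta\sigma^2\le\Sigma\,\eta\sigma^2+16\eta(1-\Sigma),\\
|V|^2&\le\eta(1-\Sigma).
\end{align*}
As $2\eta\le1/16$ and $17\eta\le1$, these bounds add up to at most $\Sigma+(1-\Sigma)=1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
(i) Given $n$, enlarge $\sM_0$ by a state $s_*$ and $n+1$ further states, so that from $s_*$ the machine empties both counters, adds $n$ to the first counter, and passes to $s_0$. Take the system of Proposition \ref{propexact} for this machine, append the equation $y_{s_*}=0$ to $PY=f$, and apply Proposition \ref{propred}.

If $n\notin H_1$, then no run from a configuration $(s_*,\alpha)$ reaches $h_1$. So the column in Proposition \ref{propexact}(b) has $y_{s_*}=0$, and the Leech problem is solvable by Proposition \ref{propred}(b). If $n\in H_1$, then by parts (a) of the two propositions any solution would yield a column $Y$ with both $y_{s_*}=0$ and $y_{s_*}(0)=\varepsilon$. Thus the Leech problem is solvable if and only if $n\notin H_1$, and $H_1$ is not recursive.

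(ii) Apply Propositions \ref{propexact} and \ref{propred} to $\sM_0$ itself. The resulting Leech problem is solvable. Let $X$ be any solution, and let $c_n$ be the coefficient of $z_1^nw_3^2$ in the entry of $U$ that corresponds to $y_{s_0}$. Then $c_n=0$ for $n\in H_0$ and $c_n=\varepsilon2^{-n}$ for $n\in H_1$. Suppose that the Taylor coefficients of $X$ were computable. Computing $c_n$ within $\varepsilon2^{-n}/3$, and comparing the modulus of the result with $\varepsilon2^{-n}/2$, would define a recursive set that contains $H_1$ and misses $H_0$. This contradicts Theorem \ref{minsky}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec5}

In this section $a=1-z_1$ and $b=1-z_2$, and $G_0=\begin{bmatrix}3a^2&3b^2\end{bmatrix}$.

\begin{lem}\label{lemab}
The equation $G_0F=ab$ has an analytic solution on $\BD^2$ with $\|F\|_\iy\le1$. It has no bounded rational solution.
\end{lem}

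\begin{proof}[\bf Proof]
Both $a$ and $b$ have positive real part on $\BD^2$. So $a/b$ avoids $(-\iy,0]$, and $u=\sqrt{a/b}$ is analytic with $\re u>0$. Put
\[
F=\frac1{3(u+1)^3}\begin{bmatrix}u+3\\ u^2(3u+1)\end{bmatrix}.
\]
Then $G_0F=b^2u^2(u^3+3u^2+3u+1)/(u+1)^3=ab$. As a function of $u$, the column $F$ is bounded and analytic in the right half plane. For $u=\ii\tau$ with $\tau$ real,
\[
|F|^2=\frac{9+\tau^2+\tau^4+9\tau^6}{9(1+\tau^2)^3}\le1 .
\]
Hence $\|F\|_\iy\le1$.

Now let $F=P/q$ be a bounded rational solution, written in the variables $a$ and $b$. Let $P_l$ and $q_l$ be the homogeneous parts of degree $l$, and let $m$ be minimal with $q_m\ne0$. Take any $a,b$ with positive real parts and $q_m(a,b)\ne0$. The point $(1-\lambda a,1-\lambda b)$ lies in $\BD^2$ for small $\lambda>0$. Since $F$ stays bounded as $\lambda\downarrow0$, we have $P_l(a,b)=0$ for $l<m$, and $F$ tends to $L=P_m(a,b)/q_m(a,b)$.

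The column $L$ is a rational function of $a/b$. It is bounded by $\|F\|_\iy$ on all but finitely many points of $\BC\setminus(-\iy,0]$, which is a dense subset of the sphere. So $L$ is constant. Dividing the equation by $\lambda^2$ and passing to the limit gives $3L_1a^2+3L_2b^2=ab$ on an open set, which is impossible.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
We have $G=\begin{bmatrix}G_0&1\end{bmatrix}$ and $K=\begin{bmatrix}ab&1\end{bmatrix}$. With $F$ as in Lemma \ref{lemab}, the function $X_*=\left[\begin{smallmatrix}F&0\\0&1\end{smallmatrix}\right]$ is a solution.

Suppose that $X=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ is a rational solution, with $C$ and $D$ scalar. Then $G_0A+C=ab$ and $G_0B+D=1$. If $D\equiv1$, contractivity gives $C=0$, and $A$ contradicts Lemma \ref{lemab}. Otherwise $1-D$ has no zero in $\BD^2$, by the maximum principle. We close the feedback loop by putting $y=C/(1-D)$ and $F'=A+By$. Then
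\[
X\begin{bmatrix}1\\y\end{bmatrix}=\begin{bmatrix}F'\\y\end{bmatrix},
\]
so $|F'|\le1$. Moreover, $G_0F'=ab-C+(1-D)y=ab$. As $F'$ is rational, this again contradicts Lemma \ref{lemab}.

Next let $0<t<1$. For $\rho<1$ close to $1$, approximate the first two rows of $tX_*(\rho z)$ uniformly on the closed bidisc by a matrix polynomial $Q$, and take $tK-G_0Q$ as third row. Since $X_*$ is bounded and $G_0$ and $K$ are polynomials, the resulting matrix polynomial is uniformly as close to $tX_*(\rho z)$ as we please. So it is a strict solution for $G$ and $tK$.

Finally, suppose that for a sequence $t_n\uparrow1$ there are solutions $X_n=P_n/q_n$ for $G$ and $t_nK$ of bounded degree. Normalize $q_n$ so that its largest coefficient has modulus one. Along a subsequence, $q_n\to q\ne0$, and $X_n$ converges locally uniformly to a solution $X$ for $G$ and $K$. Then $qX=\lim P_n$ is a polynomial. Thus $X$ is rational, which we have shown to be impossible.
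\end{proof}

\end{document}
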